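\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[a4paper,margin=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\vep}{\varepsilon}
\newcommand{\ws}{\overset{*}{\to}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Zeros of Chebyshev polynomials]{Zeros of Chebyshev polynomials for analytic curves and lemniscates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the limiting distribution of the zeros of Chebyshev polynomials in the plane. For every analytic Jordan curve, we extend Faber's exterior asymptotic formula into the interior and determine all limit distributions outside an explicit compact set. We obtain the full limit when this set has empty interior, and for the level curves of domains with corners. We also find the limit along each residue class of degrees for every lemniscate that is an analytic Jordan curve, and for all the lemniscates $|z^m-1|=R^m$, $R>0$. In particular, the zeros of the odd Chebyshev polynomials of the Bernoulli lemniscate equidistribute on that curve, contrary to a suggestion of Christiansen, Simon and Zinchenko. This rests on a proof of a conjecture of Bergman and Rubin about weights that vanish on the unit circle.
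\end{abstract}

\maketitle

\section{Introduction}

\subsection{Zeros of Chebyshev polynomials in the plane}
Let $E\subset\C$ be a compact set of positive logarithmic capacity, with equilibrium measure $\sigma_E$ and supremum norm $\|\cdot\|_E$. Exactly one monic polynomial of degree $n$ has least norm on $E$. It is called the Chebyshev polynomial of $E$ and is denoted by $T_n$. If $z_{1,n},\dots,z_{n,n}$ are its zeros, we put
\[
\nu_n:=\frac1n\sum_{j=1}^n\delta_{z_{j,n}} .
\]
By Fej\'er's theorem the zeros lie in the convex hull of $E$, so $(\nu_n)$ has weak-$*$ limit points. We call them \emph{limit measures}. Throughout, $\D$ is the open unit disk and $\T$ is the unit circle.

If $E$ has empty interior and connected complement, then $\nu_n\ws\sigma_E$ \cite{BSS}. For a Jordan curve, the behavior of the zeros depends on its regularity.

\begin{theorem}[Saff, Totik \cite{ST}]
Let $L$ be a Jordan curve. Some neighborhood of $L$ is free of zeros of $T_n$ for all large $n$ if and only if $L$ is analytic.
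\end{theorem}

This does not tell where the zeros go when $L$ is analytic. The determination of the limit measures in that case is Problem 5.7 in Rubin's survey \cite{Rubin}.

The same survey singles out lemniscates as a model case \cite[Problem 5.9]{Rubin}. If $P$ is monic of degree $m$ and $E=\{|P|=R^m\}$, then $T_{mk}=P^k$ \cite{Faber}, so the question concerns the remaining degrees. For the Bernoulli lemniscate $|z^2-1|=1$, Christiansen, Simon and Zinchenko \cite[Example 2.4]{CSZ} suggested that the nonzero zeros of $T_{2k+1}$ cluster at $\pm1$. Bergman and Rubin \cite{BR} reduced the lemniscates $|z^m-1|=1$ to the Chebyshev problem on $\T$ with weight $|z-1|^s$. They proved that the zeros for this weight equidistribute on $\T$ when $s=1$, and conjectured from computations that the same holds for all $s>0$.

We prove the conjecture of Bergman and Rubin, solve the lemniscate problem for all analytic Jordan lemniscates and for the whole family $|z^m-1|=R^m$, and answer Problem 5.7 in part.

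\subsection{Strong asymptotics inside an analytic curve}
Let $L$ be an analytic Jordan curve other than a circle, with interior $D$, exterior $\Omega$ and capacity $c$. Let $\psi(w)=cw+O(1)$ map $\{|w|>1\}$ conformally onto $\Omega$, let $\phi$ be its inverse, and put
\[
t_n:=c^{-n}T_n .
\]
It is classical that $t_n/\phi^n\to1$ on $\overline\Omega$; see \cite{Faber,Widom}.

Let $\rho_0\in[0,1)$ be the least number such that $\psi$ continues holomorphically to $\rho_0<|w|<\infty$. The continuation need not be univalent. We define
\begin{align*}
r(z)&:=\max\bigl(\{\rho_0\}\cup\{|w|:\ |w|>\rho_0,\ \psi(w)=z\}\bigr),\qquad z\in\C,\\
\rho&:=\max\bigl(\{\rho_0\}\cup\{|w|:\ \rho_0<|w|<1,\ \psi(w)\in L\}\bigr).
\end{align*}
Then $r=|\phi|$ on $\overline\Omega$ and $r<1$ in $D$. Moreover $\rho<1$, because $\psi$ is univalent near $\T$. Also $\rho>0$, since otherwise $\psi$ would be bounded near $0$ and hence linear. The function $\log r$ is subharmonic, and
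\[
\nu_L:=\frac1{2\pi}\Delta\log r
\]
is a probability measure. These objects come from the work of Ullman \cite{Ullman} and of Kuijlaars and Saff \cite{KS} on the zeros of Faber polynomials.

We call the compact, possibly empty, set
\[
K:=\{z:\ r(z)\le\rho\}\subset D
\]
the \emph{core} of $L$. Let $\Omega^*$ consist of those $z\in\C\setminus K$ for which $\psi(w)=z$ has exactly one solution of modulus $r(z)$, counted with multiplicity. We denote this solution by $\Phi(z)$. The set $\Omega^*$ is open, contains the finite points of $\overline\Omega$, and has full area in $\C\setminus K$. On $\overline\Omega$ we have $\Phi=\phi$.

\begin{theorem}\label{thm:main}
For every compact set $X\subset\Omega^*$ there is $q<1$ such that
\begin{equation}\label{eq:strong}
t_n(z)=\Phi(z)^n\bigl(1+O(q^n)\bigr)\qquad\text{uniformly for }z\in X.
\end{equation}
Every limit measure coincides with $\nu_L$ on $\C\setminus K$. If $K$ has empty interior, then $\nu_n\ws\nu_L$.
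\end{theorem}

For example, take $\psi(w)=w+aw^{-2}$ with $0<a<\sqrt5-2$. The three solutions of $\psi(w)=z$ have product $-a$, so $r\ge a^{1/3}$. If $|v|=1$, the solutions $w\ne v$ of $\psi(w)=\psi(v)$ satisfy $w^2v^2=a(w+v)$. Hence $\rho^2\le a(1+\rho)$, which gives $\rho<a^{1/3}$. The core is empty and $\nu_n\ws\nu_L$.

For the following class of curves we can also enter the interior of the core.

\begin{definition}
The curve $L$ belongs to the class $\cA$ if $\rho_0>0$ and all limit values of $\psi(w)$ as $|w|\downarrow\rho_0$ lie in $D$.
\end{definition}

For $L\in\cA$, the open mapping theorem shows that $\psi$ maps $\rho_0<|w|<1$ into $D$. Thus $\rho=\rho_0$ and $K=\{r=\rho\}$.

\begin{theorem}\label{thm:core}
Let $L\in\cA$. For every closed disk $B\subset K$,
\[
\limsup_{n\to\infty}\|t_n\|_B^{1/n}=\rho .
\]
If the interior of $K$ is connected, then $\nu_L$ is a limit measure.
\end{theorem}

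In particular, \eqref{eq:strong} cannot hold with a nonconstant $\Phi$ on any open subset of the core. The class $\cA$ contains the Green level curves of every continuum $S$ with connected complement whose exterior map $\psi_S$ has a singularity on $\T$. For these curves $K=S$ and $\nu_L=\sigma_S$. When $S$ has corners, the whole sequence converges.

\begin{theorem}\label{thm:corners}
Let $S$ be the closed region bounded by a piecewise analytic Jordan curve whose exterior angles lie in $(0,2\pi)$ and are not all equal to $\pi$. If $L=\{\psi_S(w):|w|=R\}$ with $R>1$, then $\nu_n\ws\sigma_S$.
\end{theorem}

These results do not answer Problem 5.7 for every curve. If $L\notin\cA$ and $K$ has interior points, we do not determine the limit measures on $K$. This happens for $\psi(w)=w+b/(w-a)$ with $0<a<1$ and small $b>0$. For a general $L\in\cA$, we do not list all the limit measures.

\subsection{Limit distributions for lemniscates}
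Let $P$ be a monic polynomial of degree $m\ge2$. For $t>0$, let $L_t:=\{|P|=t^m\}$ and let $\sigma_t$ be its equilibrium measure. This is the normalized pull-back under $P$ of arc length on $|\zeta|=t^m$. We let $\sigma_0$ be the normalized counting measure of the zeros of $P$.

For $0\le l<m$, let $R_l$ be the infimum of all $t>0$ such that the branch $P(z)^{l/m}\sim z^l$ at infinity has a single-valued continuation to $\{|P|>t^m\}$. Such a continuation exists exactly when, for each component of $\{|P|\le t^m\}$, the number $d$ of zeros of $P$ in it satisfies $m\mid ld$. So if $l$ and $m$ are coprime, $R_l^m$ is the largest modulus of a critical value of $P$.

\begin{theorem}\label{thm:lemn}
Suppose that $R^m$ exceeds the moduli of all critical values of $P$, that is, $L_R$ is an analytic Jordan curve. Then the Chebyshev polynomials of $L_R$ satisfy
\[
\nu_{mk+l}\ws\sigma_{R_l}\qquad\text{as }k\to\infty,\quad 0\le l<m.
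\]
\end{theorem}

For $P(z)=z^m-1$ we can treat the singular and the disconnected lemniscates as well. We do not treat these for other $P$.

\begin{theorem}\label{thm:family}
Let $P(z)=z^m-1$ and $R>0$. As $n\to\infty$ through the integers not divisible by $m$, the Chebyshev polynomials of $L_R$ satisfy
\[
\nu_n\ws\sigma_{\min\{1,R^2\}} .
\]
\end{theorem}

The case $m=2$, $R=1$ refutes the suggestion in \cite{CSZ}. The case $R=1$ is deduced from our last theorem, which contains the conjecture of Bergman and Rubin.

\begin{theorem}\label{thm:weight}
Let $\zeta_1,\dots,\zeta_d\in\T$ be distinct, $d\ge1$, and let
\[
v(z):=\prod_{k=1}^d|z-\zeta_k|^{s_k},\qquad s_1\ge\dots\ge s_d>0 .
\]
Let $p_n$ be the monic polynomial of degree $n$ that minimizes $\|vp_n\|_\T$. Then the normalized zero counting measures of $p_n$ converge weak-$*$ to normalized arc length on $\T$.
\end{theorem}

\section{Asymptotics across the curve}

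\subsection{Expansion in Faber polynomials}
The Faber polynomial $F_n$ is the polynomial part of $\phi^n$ at infinity. We write
\[
E_n:=F_n-\phi^n,\qquad \vep_n:=\|E_n\|_L .
\]

\begin{proposition}\label{prop:expansion}
For $n\ge1$ we have $t_n=F_n+\sum_{k=1}^n a_{n,k}F_{n-k}$ with $|a_{n,k}|\le2\vep_n$. In particular,
\begin{equation}\label{eq:compare}
|t_n(z)-F_n(z)|\le2\vep_n\sum_{k=0}^{n-1}|F_k(z)|,\qquad z\in\C.
\end{equation}
\end{proposition}

The proof is an application of Carath\'eodory's coefficient inequality. Mi\~na-D\'iaz and Rubin \cite{MR} estimated the same coefficients, for fixed $n$ and growing level curves, by means of Rivlin's strong uniqueness inequality. What we need is a bound that is linear in $\vep_n$ and uniform in $n$.

\subsection{Gluing along an analytic arc}
Inside the core, the right-hand side of \eqref{eq:compare} can be as large as $F_n$ itself, so lower bounds for $t_n$ need a separate argument.

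\begin{definition}\label{def:adm}
Let $S\subset D$ be compact with connected complement, let $0<\kappa<1$, and let $\cN$ be an infinite set of positive integers. The triple $(S,\kappa,\cN)$ is \emph{admissible} if the following hold.
\begin{enumerate}
\item[(a)] There is a continuous function $g$ on $\C$ such that $g=\kappa$ on $S$ and $\log(g/\kappa)$ is the Green function of $\overline\C\setminus S$ with pole at infinity. For $n\in\cN$, the function $\phi^n$ continues holomorphically to $\C\setminus S$, with modulus $g^n$.
\item[(b)] Each component $G$ of the interior of $S$ has a boundary point with a neighborhood that an analytic arc divides into two parts, one in $G$ and the other in $\C\setminus S$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:glue}
If $(S,\kappa,\cN)$ is admissible and $\liminf_{n\in\cN}\vep_n^{1/n}\ge\kappa$, then $\nu_n\ws\sigma_S$ along $\cN$.
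\end{proposition}

We prove this by estimating $t_n-\phi^n$ on both sides of the arc in (b) and joining the estimates with a maximum principle. An argument of this kind is used for Bergman polynomials in \cite{MW}. Here the two-constants theorem suffices.

\subsection{Weights that vanish on the circle}
For the weight $v$ there is no exponentially accurate comparison polynomial. We use instead the fact that $v|p_n|$ is stationary at its extremal points. This plays the role of the derivative identity in \cite{LSV,BR}.

\begin{proposition}\label{prop:weight}
The polynomials of Theorem \ref{thm:weight} satisfy
\[
\liminf_{n\to\infty}\ \max_{|z|\le1/2}|p_n(z)|^{1/n}\ge1 .
\]
\end{proposition}

\section{Auxiliary estimates}

For a compactly supported probability measure $\nu$, let $U_\nu(z):=\int\log|z-\zeta|\,d\nu(\zeta)$. Suppose that monic polynomials $q_n$ of degree $n$ have uniformly bounded zeros, and that their normalized zero counting measures converge to $\nu$ along a subsequence. Along that subsequence, $\frac1n\log|q_n|\to U_\nu$ in $L^1_{\rm loc}(\C)$, and
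\begin{equation}\label{eq:hartogs}
\limsup\frac1n\log\|q_n\|_X\le\max_XU_\nu
\end{equation}
for every compact $X$; see \cite[Theorem 4.1.9]{Hor}. An inequality between subharmonic functions that holds almost everywhere on an open set holds everywhere on it. We use this without comment.

\begin{lemma}\label{lem:two}
Let $f_n$, $n\in\cN$, be holomorphic in a domain $U$, and let $a>0$. Suppose that $\limsup\|f_n\|_X^{1/n}\le a$ for every compact $X\subset U$. If the inequality is strict for one closed disk $B\subset U$, then it is strict for every $X$.
\end{lemma}

\begin{proof}
Choose a smoothly bounded domain $U'\Subset U$ containing $X\cup B$, and apply the two-constants theorem in $U'\setminus B$.
\end{proof}

\begin{lemma}\label{lem:faber}
The function $r$ is continuous, and $\log r=U_{\nu_L}-\log c$. The set $\Omega^*$ is open and has full area in $\C\setminus K$. Moreover,
\begin{equation}\label{eq:faberbounds}
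\limsup_{n\to\infty}\|F_n\|_X^{1/n}\le\max_Xr\quad(X\text{ compact}),\qquad \limsup_{n\to\infty}\vep_n^{1/n}\le\rho,
\end{equation}
and on each compact subset of $\Omega^*$ we have $F_n=\Phi^n(1+O(q^n))$ for some $q<1$.
\end{lemma}

\begin{proof}
The function $r$ is upper semicontinuous by compactness, and lower semicontinuous because $\psi$ is open. Near a point where $r>\rho_0$, Rouch\'e's theorem shows that $\log r$ is the maximum of $\log|w|$ over a fixed finite number of solutions of $\psi(w)=z$. It is therefore subharmonic there, and $\Omega^*$ is open. Where $r=\rho_0$, the function is at its minimum and the submean inequality is trivial. Since $\log r(z)=\log|z|-\log c+o(1)$ at infinity, the representation of $\log r$ follows.

Away from the countably many critical values of $\psi$, these solutions are locally holomorphic functions $w_j(z)$. If two of them had equal moduli on a set of positive area, then $w_j=\lambda w_k$ with a constant $\lambda\ne1$, $|\lambda|=1$. This would give $\psi(\lambda w)\equiv\psi(w)$, which is false near infinity. So $\Omega^*$ has full area in $\C\setminus K$.

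The classical generating function of the Faber polynomials is
\begin{equation}\label{eq:gen}
\frac{\psi(w)-z}{cw}=\exp\Bigl(-\sum_{n\ge1}\frac{F_n(z)}{nw^n}\Bigr),\qquad |w|>r(z).
\end{equation}
Logarithmic differentiation gives
\[
F_n(z)=\frac1{2\pi i}\oint_{|w|=t}\frac{w^n\psi'(w)}{\psi(w)-z}\,dw,\qquad t>r(z),
\]
and hence the first bound in \eqref{eq:faberbounds}. For $z\in L$, we shrink the contour to $|w|=\theta$ with $\rho<\theta<1$. It crosses only the simple pole $\phi(z)$, so $\vep_n=O(\theta^n)$. Near a point of $\Omega^*$, we shrink it just past the simple pole $\Phi(z)$ to obtain the last assertion.
\end{proof}

\begin{lemma}\label{lem:weight}
Let $v$ and $p_n$ be as in Theorem \ref{thm:weight}, and put $M_n:=\|vp_n\|_\T$.
\begin{enumerate}
\item[(i)] The zeros of $p_n$ lie in $\overline\D$. Also $M_n\ge1$ and $M_n\to1$.
\item[(ii)] We have $\|p_n\|_\T=O(n^{s_1})$. There is $\eta\in(0,1)$ such that, for large $n$, $v|p_n|\le1/2$ on the arc $\{\zeta_1e^{i\theta}:|\theta|\le\eta/n\}$.
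\item[(iii)] There is a probability measure $\mu_n$ on $\{z\in\T:v(z)|p_n(z)|=M_n\}$ such that
\begin{equation}\label{eq:dual}
\int\frac{q}{p_n}\,d\mu_n=0\qquad\text{for all polynomials }q\text{ of degree less than }n.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Replacing a zero $a$ with $|a|>1$ by $1/\bar a$ would divide $|p_n|$ by $|a|$ on $\T$, so there is no such zero. The mean of $\log(v|p_n|)$ over $\T$ is then $0$, whence $M_n\ge1$.

For $0<t<1$, let $h(z)=\prod_k(1-t\bar\zeta_kz)^{-s_k}$. Since $|1-t\xi|\ge\frac{1+t}2|1-\xi|$ for $\xi\in\T$, we have $v|h|\le(2/(1+t))^{s}$ on $\T$, where $s=\sum s_k$. If $h_n$ is the $n$th Taylor polynomial of $h$, then $z^n\overline{h_n(1/\bar z)}$ is monic of degree $n$. Thus $\limsup M_n\le(2/(1+t))^s$, and we let $t\to1$.

(ii) By Bernstein's inequality, $|p_n|\ge\frac12\|p_n\|_\T$ on some arc of length $1/n$. This arc contains a point where $v$ is at least a constant multiple of $n^{-s_1}$, which proves the first claim. The second follows because $v=O((\eta/n)^{s_1})$ on the arc in question.

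(iii) This is the usual dual characterization; see \cite[Theorem 8]{NSZ}. If there were no such measure, separation of convex sets would give $q$ with $\re(q/p_n)>0$ on the extremal set. Then $p_n-\epsilon q$ would have smaller weighted norm for small $\epsilon>0$.
\end{proof}

\section{Proofs of the asymptotic results}

When $\nu$ is a limit measure for the curve $L$, we write $u:=U_\nu-\log c$. This is the $L^1_{\rm loc}$ limit of $\frac1n\log|t_n|$ along the corresponding subsequence.

\subsection{Proof of Proposition \ref{prop:expansion}}
Let $W_n:=\|t_n\|_L$. Since $c^nF_n$ is monic, $W_n\le\|F_n\|_L\le1+\vep_n$. Expand
\[
\omega(w):=w^{-n}t_n(\psi(w))=1+\sum_{k\ge1}a_{n,k}w^{-k},\qquad |w|\ge1 .
\]
The function $W_n-\re\omega$ is nonnegative on $\T$ and has mean $W_n-1$. Its Fourier coefficient of index $-k$ is $-a_{n,k}/2$, so $|a_{n,k}|\le2(W_n-1)\le2\vep_n$. Taking polynomial parts in $t_n=\phi^n+\sum_{k\ge1}a_{n,k}\phi^{n-k}$ gives the expansion. \qed

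\subsection{Proof of Theorem \ref{thm:main}}
Let $X\subset\Omega^*$ be compact, and choose $\theta$ with $\rho<\theta<\min\{1,\min_Xr\}$. By \eqref{eq:compare} and Lemma \ref{lem:faber},
\[
|t_n-F_n|\le Cn\theta^n\max\{1,|\Phi|\}^n\qquad\text{on }X .
\]
Together with the asymptotics of $F_n$, this proves \eqref{eq:strong}.

Since $r<1$ in $D$, the series $\sum|F_k|$ converges locally uniformly there. Hence
\begin{equation}\label{eq:inside}
\|t_n-F_n\|_X\le C_X\vep_n\qquad\text{for compact }X\subset D,
\end{equation}
and by \eqref{eq:faberbounds},
\begin{equation}\label{eq:upper}
\limsup_{n\to\infty}\|t_n\|_X^{1/n}\le\max\{\rho,\max_Xr\}\qquad\text{for compact }X\subset D.
\end{equation}

Let $\nu$ be a limit measure. By \eqref{eq:strong}, $u=\log r$ almost everywhere in $\C\setminus K$, hence everywhere there. Thus $\nu=\nu_L$ on $\C\setminus K$. By \eqref{eq:upper} and the continuity of $r$, we have $u\le\log\rho$ on $K$. On $\partial K$ we have $r=\rho$, and upper semicontinuity gives $u\ge\log\rho$. So
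\begin{equation}\label{eq:u}
u=\log r\ \text{ off the interior of }K,\qquad u\le\log\rho\ \text{ on }K.
\end{equation}
If $K$ has empty interior, then $u=\log r$ in $\C$, and $\nu_L$ is the only limit measure. \qed

\subsection{Proof of Theorem \ref{thm:core}}
The upper bound is \eqref{eq:upper}. Suppose that $\limsup\|t_n\|_B^{1/n}<\rho$. For large $|w|$, define
\[
H(z,w):=\exp\Bigl(-\sum_{n\ge1}\frac{t_n(z)}{nw^n}\Bigr)=\sum_{k\ge0}h_k(z)w^{-k}.
\]
The coefficients $h_k$ are polynomials. By \eqref{eq:gen},
\begin{equation}\label{eq:H}
H(z,w)=\frac{\psi(w)-z}{cw}\exp\Bigl(-\sum_{n\ge1}\frac{t_n(z)-F_n(z)}{nw^n}\Bigr).
\end{equation}
By \eqref{eq:inside} and the equality $\rho=\rho_0$, the right-hand side is holomorphic for $z\in D$ and $|w|>\rho$. Thus $\limsup\|h_k\|_X^{1/k}\le\rho$ for compact $X\subset D$.

Our assumption makes this inequality strict for $X=B$. By Lemma \ref{lem:two}, it is strict for every $X$. Fix a domain $D'\Subset D$ that contains $B$ and all limit values of $\psi(w)$ as $|w|\downarrow\rho$. Then $H$ is holomorphic in $D'\times\{|w|>\rho'\}$ for some $\rho'<\rho$.

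Let $|w_0|=\rho$, and let $z_0\in D'$ be a limit value of $\psi$ at $w_0$. By continuity, $H(z_0,w_0)=0$. For $z\in B$, the value $H(z,w_0)$ is the exponential of a convergent series, so $H(\cdot,w_0)\not\equiv0$. For $|w|>\rho$, formula \eqref{eq:H} shows that $H(\cdot,w)$ has at most one zero in $D'$, counted with multiplicity, namely $\psi(w)$. By Hurwitz's theorem, $z_0$ is a simple zero of $H(\cdot,w_0)$.

The implicit function theorem now gives a function $\chi$, holomorphic near $w_0$, with $H(\chi(w),w)=0$. For $|w|>\rho$ we must have $\chi(w)=\psi(w)$. So $\psi$ continues across every point of the circle $|w|=\rho_0$, which contradicts the definition of $\rho_0$. This proves the first assertion.

Suppose that the interior of $K$ is connected. If it is empty, Theorem \ref{thm:main} applies. Otherwise, take a closed disk $B$ in it, and a subsequence along which $\|t_n\|_B^{1/n}\to\rho$ and $\nu_n\ws\nu$. By \eqref{eq:hartogs}, $\max_Bu\ge\log\rho$. Then \eqref{eq:u} and the maximum principle give $u=\log r$ in $\C$, that is, $\nu=\nu_L$. \qed

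\subsection{Proof of Proposition \ref{prop:glue}}
All limits are taken along $\cN$. If $\theta>\kappa$ is a regular value of $g$, then
\begin{equation}\label{eq:cauchy}
\frac1{2\pi i}\oint_{g=\theta}\frac{\phi(\zeta)^n}{\zeta-z}\,d\zeta=
\begin{cases}F_n(z),& g(z)<\theta,\\ E_n(z),& g(z)>\theta.\end{cases}
\end{equation}
Hence $\limsup\|E_n\|_X^{1/n}\le\kappa$ for compact $X\subset\C\setminus S$, and in particular $\limsup\vep_n^{1/n}\le\kappa$. Put $e_n:=t_n-\phi^n=(t_n-F_n)+E_n$. From \eqref{eq:inside} and \eqref{eq:cauchy} we obtain, for compact $X$,
\begin{align}
\limsup\|t_n\|_X^{1/n}&\le\max_Xg&&\text{if }X\subset D,\label{eq:g1}\\
\limsup\|e_n\|_X^{1/n}&\le\kappa&&\text{if }X\subset D\setminus S.\label{eq:g2}
\end{align}

Let $\nu$ be a limit measure along $\cN$, and pass to the corresponding subsequence. By \eqref{eq:strong} and \eqref{eq:g2}, $u=\log g$ on $\C\setminus S$. By \eqref{eq:g1}, $u\le\log\kappa$ on $S$, with equality on $\partial S$ by upper semicontinuity. Since $\log g=U_{\sigma_S}-\log c$, it remains to show that $u=\log\kappa$ in each component $G$ of the interior of $S$.

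If this fails, then $u<\log\kappa$ throughout $G$ by the maximum principle. Let $V\subset D$ be a small neighborhood as in Definition \ref{def:adm}(b). By reflection, the Green function continues harmonically across the arc to $V$, and the continuation is negative in $V\cap G$. So $\phi^n$ continues holomorphically to $V$, with modulus $\tilde g^n$. Here $\tilde g$ is continuous and independent of $n$, equals $g$ outside $G$, and is less than $\kappa$ in $V\cap G$.

The function $e_n$ is therefore holomorphic in $U:=(D\setminus S)\cup V$. This set is connected because $\C\setminus S$ is. Let $X\subset U$ be compact and let $\theta>\kappa$. On $X\cap\{g\ge\theta\}$ we use \eqref{eq:g2}. On $X\cap\{g\le\theta\}$ we use \eqref{eq:g1} and $|\phi^n|\le\theta^n$. Letting $\theta\downarrow\kappa$, we find that
\[
\limsup\|e_n\|_X^{1/n}\le\kappa .
\]
For a closed disk in $V\cap G$ this inequality is strict, by \eqref{eq:hartogs} and because $\tilde g<\kappa$ there. By Lemma \ref{lem:two}, it is strict for $X=\Gamma$, where $\Gamma\subset D\setminus S$ is a smooth Jordan curve surrounding $S$. Since $t_n$ is entire,
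\[
E_n(z)=\frac1{2\pi i}\oint_\Gamma\frac{\phi(\zeta)^n}{\zeta-z}\,d\zeta=-\frac1{2\pi i}\oint_\Gamma\frac{e_n(\zeta)}{\zeta-z}\,d\zeta,\qquad z\in L .
\]
Thus $\limsup\vep_n^{1/n}<\kappa$ along our subsequence, contrary to the hypothesis. \qed

\subsection{Proof of Theorem \ref{thm:corners}}
The triple $(S,1/R,\mathbb N)$ is admissible. Let $\phi_S$ and $F_n^S$ be the exterior map and the Faber polynomials of $S$, so that $E_n=R^{-n}(F_n^S-\phi_S^n)$. Let $\lambda\pi$ be the smallest exterior angle different from $\pi$, attained at the corners $z_1,\dots,z_p$. Mi\~na-D\'iaz \cite[Theorem 2.4]{MD} proved that
\[
F_n^S(z)-\phi_S(z)^n=n^{-\lambda}\Bigl(\sum_{k=1}^p\frac{C_k\xi_k^n}{z-z_k}+o(1)\Bigr)
\]
uniformly on compact subsets of $\C\setminus S$, where $C_k\ne0$ and $|\xi_k|=1$. The functions $1/(z-z_k)$ are linearly independent on $L$. So $\vep_n$ is bounded below by a constant multiple of $n^{-\lambda}R^{-n}$ for large $n$, and Proposition \ref{prop:glue} applies. \qed

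\subsection{Proof of Theorem \ref{thm:lemn}}
Let $n=mk+l$ and $f:=P^{l/m}$. We have $c=R$ and $\phi^n=R^{-n}P^kf$. If $R_l=0$, then $f$ is a polynomial. The monic polynomial $P^kf$ has norm $c^n$, which is the least possible, so it equals $T_n$ and $\nu_n=\sigma_0$.

Let $R_l>0$, and note that $R_l<R$. Put $S=\{|P|\le R_l^m\}$, $\kappa=R_l/R$ and $\cN=\{mk+l:k\ge1\}$. This triple is admissible. Indeed, (a) holds with $g=\max\{|P|^{1/m},R_l\}/R$, and (b) holds at any boundary point where $P'\neq0$. It remains to bound $\vep_n$ from below.

For $0\le a<m$ and $|\zeta|>R^m$, define
\[
B_a(\zeta):=\frac1{2\pi i}\oint_{L_R}\frac{z^af(z)}{\zeta-P(z)}\,dz=\sum_{j\ge0}\frac{b_a(j)}{\zeta^{j+1}},
\]
so that $b_a(j)=\frac1{2\pi i}\oint_{L_R}z^aP^jf\,dz$. For $j\ge k$, the function $z^aP^{j-k}F_n$ is a polynomial. Therefore
\begin{equation}\label{eq:moments}
|b_a(j)|=\frac{R^n}{2\pi}\Bigl|\oint_{L_R}z^aP^{j-k}E_n\,dz\Bigr|\le CR^{mj}\vep_n,\qquad j\ge k .
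\end{equation}

We move the contour in $B_a$ to a large circle. Since $a+l\le2m-2$, the integral over that circle is a constant $c_a$, and
\[
B_a(\zeta)=c_a+\sum_{P(z)=\zeta}\frac{z^af(z)}{P'(z)} .
\]
Thus $B_a$ is algebraic. Write $(P(x)-P(z))/(x-z)=\sum_a\beta_a(z)x^a$ with polynomials $\beta_a$. This expression vanishes at the solutions $x\ne z$ of $P(x)=P(z)$ and equals $P'(z)$ at $x=z$. Hence
\[
f(z)=\sum_{a=0}^{m-1}\beta_a(z)\bigl(B_a(P(z))-c_a\bigr).
\]
If all the series $B_a$ converged for $|\zeta|>t^m$ with some $t<R_l$, this identity would continue $f$ to $\{|P|>t^m\}$, contrary to the definition of $R_l$. So for some $a$ we have $\tau:=\limsup_j|b_a(j)|^{1/j}\ge R_l^m$.

The coefficients of an algebraic function have asymptotics of Darboux type \cite[Theorem VII.8]{FS}:
\[
b_a(j)=\tau^jj^\alpha\Bigl(\sum_{h=1}^pC_h\xi_h^j+o(1)\Bigr),
\]
where $\alpha$ is real, $C_h\ne0$, and the $\xi_h$ are distinct points of $\T$. As the Vandermonde matrix of the $\xi_h$ is invertible, $\max_{k\le j<k+p}|b_a(j)|$ is at least a constant multiple of $\tau^kk^\alpha$ for all large $k$. Now \eqref{eq:moments} gives $\liminf_{n\in\cN}\vep_n^{1/n}\ge R_l/R$, and Proposition \ref{prop:glue} finishes the proof. \qed

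\subsection{Proof of Proposition \ref{prop:weight}}
Suppose that, for some $a>0$ and infinitely many $n$,
\begin{equation}\label{eq:small}
|p_n(z)|\le e^{-an},\qquad |z|\le1/2 .
\end{equation}
We consider only such $n$, and write $p=p_n$, $\mu=\mu_n$ and $M=M_n$. Fix $0<\delta<1/2$ with $2^\delta\le e^{a/2}$, and let $N=\lfloor\delta n\rfloor$. We write $A\approx B$ if $A-B$ is exponentially small in $n$, uniformly for $1\le j\le N$.

\emph{Step 1: the moments of $\mu$.} On the support of $\mu$, the function $1/|p|=v/M$ is bounded independently of $n$. Applying \eqref{eq:dual} to $q(\zeta)=(p(\zeta)-p(z))/(\zeta-z)$ gives
\[
\int\frac{d\mu(\zeta)}{\zeta-z}=p(z)\int\frac{d\mu(\zeta)}{p(\zeta)(\zeta-z)}=O(e^{-an}),\qquad|z|\le1/2 .
\]
Put $m_j:=\int\zeta^jd\mu$. By Cauchy's estimates, $m_{-j}\approx0$, and so $m_j=\overline{m_{-j}}\approx0$. In the same way, \eqref{eq:small} shows that the Taylor coefficients of $p$ of index at most $N$ are exponentially small.

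\emph{Step 2: stationarity.} On the support of $\mu$, the function $\log(v|p|)$ attains its maximum over $\T$. Its angular derivative is $-\im\Lambda$, where
\[
\Lambda(\zeta):=\frac{\zeta p'(\zeta)}{p(\zeta)}+\sum_{k=1}^ds_k\frac{\zeta}{\zeta-\zeta_k}.
\]
So $\Lambda$ is real on the support of $\mu$, and
\begin{equation}\label{eq:real}
\int\zeta^j\Lambda\,d\mu=\overline{\int\zeta^{-j}\Lambda\,d\mu}\,.
\end{equation}

We evaluate both sides. Let $\pi_j$ be the sum of the $j$th powers of the zeros of $p$, so that $|\pi_j|\le n$. The polynomial part of $\zeta^{j+1}p'/p$ is $\sum_{h=0}^j\pi_h\zeta^{j-h}$, and the remainder has the form $q/p$ with $\deg q<n$. Also, $\zeta^{1-j}p'(\zeta)$ is a polynomial of degree less than $n$ plus at most $N$ negative powers with exponentially small coefficients. By \eqref{eq:dual} and Step 1,
\[
\int\zeta^{j}\,\frac{\zeta p'}{p}\,d\mu=\sum_{h=0}^j\pi_hm_{j-h}\approx\pi_j,\qquad \int\zeta^{-j}\,\frac{\zeta p'}{p}\,d\mu\approx0 .
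\]

Next, put $J_{k,h}:=\int\zeta^{h+1}(\zeta-\zeta_k)^{-1}d\mu$ for $h\in\mathbb Z$. Since $\re(\zeta/(\zeta-\zeta_k))=1/2$ on $\T$, we have $J_{k,0}=\frac12+i\tau_k$ with $\tau_k=\tau_k(n)$ real. The recursion $J_{k,h}=\zeta_kJ_{k,h-1}+m_h$, together with $m_0=1$, gives
\[
J_{k,j}\approx\zeta_k^j\bigl(\tfrac12+i\tau_k\bigr),\qquad J_{k,-j}\approx\zeta_k^{-j}\bigl(-\tfrac12+i\tau_k\bigr).
\]
Inserting these relations in \eqref{eq:real}, we obtain
\begin{equation}\label{eq:gamma}
\gamma_j:=\pi_j+\sum_{k=1}^ds_k\zeta_k^j\approx-2i\sum_{k=1}^ds_k\tau_k\zeta_k^j .
\end{equation}

\emph{Step 3: positivity.} The function $Y(\theta):=\log M-\log\bigl(v(e^{i\theta})|p(e^{i\theta})|\bigr)$ is nonnegative and integrable. Since the zeros of $p$ lie in $\overline\D$, its Fourier series is
\[
\log M+\re\sum_{j\ge1}\frac{\gamma_j}{j}e^{-ij\theta}.
\]
Hence $|\gamma_j|\le2j\log M$, which tends to $0$ for each fixed $j$. Taking $j=1,\dots,d$ in \eqref{eq:gamma} and inverting a Vandermonde matrix, we see that every $\tau_k$ tends to $0$.

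Write $\zeta_k=e^{i\theta_k}$. By \eqref{eq:gamma}, the $N$th Fej\'er mean of $Y$ at $\theta_1$ equals
\[
\log M+2\sum_{k=1}^ds_k\tau_k\sum_{j=1}^N\Bigl(1-\frac j{N+1}\Bigr)\frac{\sin j(\theta_k-\theta_1)}{j}+o(1).
\]
The inner sums are Fej\'er means of the sawtooth function, so they are bounded by $\pi/2$. The whole expression therefore tends to $0$.

On the other hand, Lemma \ref{lem:weight}(ii) gives $Y\ge\log2$ for $|\theta-\theta_1|\le\eta/n$. On this interval the Fej\'er kernel centered at $\theta_1$ is at least $4(N+1)/\pi^2$. As $Y\ge0$, the Fej\'er mean is at least $4\pi^{-3}\delta\eta\log2$. This is a contradiction. \qed

\subsection{Proof of Theorem \ref{thm:weight}}
Let $\nu$ be a weak-$*$ limit point of the zero counting measures. By Lemma \ref{lem:weight}, $\nu$ is supported in $\overline\D$ and $U_\nu\le0$ in $\D$. Proposition \ref{prop:weight} and \eqref{eq:hartogs} give $\max_{|z|\le1/2}U_\nu\ge0$. By the maximum principle, $U_\nu\equiv0$ in $\D$. Thus $\nu$ is supported on $\T$ and all its Fourier coefficients of nonzero index vanish, so it is normalized arc length. \qed

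\subsection{Proof of Theorem \ref{thm:family}}
It suffices to treat $n=mk+l$ for a fixed $l$ with $0<l<m$. For $t<1$, each component of $\{|z^m-1|\le t^m\}$ contains one zero of $P$, so $R_l=1$. The case $R>1$ thus follows from Theorem \ref{thm:lemn}.

For any $R>0$, rotational symmetry and uniqueness give
\[
T_n(z)=z^lR^{mk}\,p_{k,R}\Bigl(\frac{z^m-1}{R^m}\Bigr),
\]
where $p_{k,R}$ is the monic polynomial of degree $k$ of least norm on $\T$ for the weight $|1+R^m\xi|^{l/m}$. Consequently, $\nu_n\ws\sigma_t$ if and only if the zeros of $p_{k,R}$ equidistribute on the circle $|\xi|=(t/R)^m$.

For $R=1$, Theorem \ref{thm:weight} shows that they equidistribute on $\T$, so $\nu_n\ws\sigma_1$.

Finally, let $R<1$. On $\T$ we have $|1+R^m\xi|=R^m|1+R^{-m}\xi|$, and hence $p_{k,R}=p_{k,1/R}$. By the first case, applied with $1/R$ in place of $R$, the zeros of these polynomials equidistribute on $|\xi|=R^m$. This corresponds to $t=R^2$. \qed

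\end{document}
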